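\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Cor}[Theo]{Corollary}
\numberwithin{equation}{section}

\newcommand\Pp{{\mathcal P}}
\newcommand\Vv{{\mathcal V}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand\He{\operatorname{He}}
\newcommand\Wr{\operatorname{Wr}}
\newcommand\sep{\operatorname{sep}}
\newcommand\disc{\operatorname{disc}}

\title[Irreducibility of exceptional and matrix polynomials]{Irreducibility of exceptional and matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q_n$ be the Hermite polynomials, the Laguerre polynomials with a rational parameter, or the Legendre polynomials. Let $F(t,U,V)$ be irreducible over $\QQ$ and homogeneous in $U,V$. We prove that $F(t,q_n,q_{n-1})$ is irreducible for all large $n$, apart from zeros at $0$ and $\pm1$. The degree of $F$ may grow like a small power of $n$. This extends the irreducibility theorems for these families, in large degree, to all their Darboux transforms over $\QQ$, scalar or matrix valued. In the matrix case the factorization of $\det \Pp_n$ is determined by that of a plane curve of bounded degree. The main tool is an inequality between the discriminant of a number field and that of a generator which is a coordinate of a point on a curve.
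\end{abstract}

\maketitle

\section{Introduction}

The families of Hermite, Laguerre and Jacobi have been enlarged in two ways that keep the second order differential equation. One allows matrix coefficients, as in \cite{DuGr}. The other allows finitely many degrees to be missing, and leads to the exceptional polynomials \cite{GKM}. In the scalar case these all come from the classical families by Darboux transformations \cite{GFGM}. The two extensions were combined by Koelink, Morey and Rom\'an \cite{KMR}, and then by Bono Parisi, Dur\'an and Zurri\'an \cite{BDZ}, who obtained examples of Hermite, Laguerre and Gegenbauer type from quasi-Darboux transformations.

These constructions depend on the zeros of determinants. The zeros of a matrix polynomial $P$ are those of $\det P$, and when $P$ is used as a seed they become singular points of the new operator and the new weight. One wants to know whether these zeros are simple, and whether they can be shared by different polynomials. For the classical families, the strongest answers to such questions come from irreducibility over $\QQ$.

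Schur \cite{Sch} treated the Hermite polynomials and $L_n^{(0)}$. Filaseta and Lam \cite{FL} treated $L_n^{(\alpha)}$ for rational $\alpha$ and large $n$. The Legendre case was asked by Stieltjes in 1890. After partial results (see \cite{Wa,CH}), it has recently been settled by Deng \cite{De}, and Nguyen-Dang \cite{ND} covers it together with some other Jacobi families. Much less is known for exceptional polynomials. Grosu and Grosu \cite{GG} proved irreducibility, up to a power of the variable, for the Hermite Wronskians of the partitions $(n,1)$, $(n,2)$, and $(n,n)$ with $n+1$ a square. Their computations suggest that for each length only finitely many partitions give reducible polynomials. We know of no such result for matrix orthogonal polynomials.

The aim of this paper is to prove one theorem which applies to Darboux transforms with any number of steps and of any matrix size. We denote by $(q_n)_n$ one of the following families.
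\begin{enumerate}
\item[(H)] $q_n(t)=b^{n/2}\He_n(t/\sqrt b)$, where $b$ is a positive integer and $\He_n$ is the monic Hermite polynomial for $e^{-t^2/2}$. For $b=2$ this is $H_n(t/2)$.
\item[(L)] $q_n(t)=(-b)^nn!\,L_n^{(\alpha)}(t/b)$, where $\alpha\in\QQ$ is not a negative integer and $b$ is its denominator.
\item[(P)] The Legendre polynomials, with $q_n(1)=1$. Here we put $b=1$.
\end{enumerate}
We set $Z=\{0\}$ for (H) and (L), and $Z=\{0,1,-1\}$ for (P). For a polynomial $F$, we write $\deg F$ for its total degree and $\|F\|$ for the sum of the absolute values of its coefficients.

\begin{Theo}\label{main}
There is an absolute constant $c>0$, and for each of the above families an integer $n_0$, with the following property. Let $n\ge n_0$, and let $F\in\ZZ[t,U,V]$ be irreducible over $\QQ$ and homogeneous of degree $N\ge1$ in $U,V$. Assume that $\deg F\le n^c$ and $\log\|F\|\le n^c$. Then
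$$
\Phi(t)=F\bigl(t,q_n(t),q_{n-1}(t)\bigr)
$$
is the product of a polynomial with all its zeros in $Z$ and a polynomial of degree $Nn+O((\deg F)^2)$ which is irreducible over $\QQ$.
\end{Theo}

In other words, the substitution $(U,V)=(q_n,q_{n-1})$ creates no new factorizations. A model for this kind of statement is Schinzel's work on $F(t,t^n)$ \cite{Sc}. The case $F=U$ is the large degree part of the theorems of Schur, Filaseta--Lam and Deng, which we do not use.

A Darboux transform of $(q_n)_n$ of size $N\times N$ has the form $\Pp_n=Eq_n+Gq_{n-1}$, where the matrices $E$ and $G$ are rational in $n$ and $t$. So $\det\Pp_n$ is a form of degree $N$ in $q_n,q_{n-1}$, and Theorem \ref{main} has the following consequences.
\begin{enumerate}
\item For large $n$, and up to a factor of bounded degree, $\det\Pp_n$ factors exactly as the curve $\det(EU+GV)=0$ does (Corollary \ref{gen}).
\item The members of every scalar exceptional Hermite family are irreducible, up to a power of $t$ and a divisor of the Wronskian of the seeds, once the degree exceeds a fixed power of the largest seed degree (Corollary \ref{xh}).
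\item The determinants of the exceptional matrix Hermite polynomials in the first example of \cite{BDZ} are irreducible for large $n$, apart from a factor $t^2$ for odd $n$ (Corollary \ref{bdz}).
\end{enumerate}

The paper is organized in the following way. Section \ref{pre} collects facts on the three families and on heights. In Section \ref{forms} the differential equation is used to show that the zeros of $\Phi$ are well separated at all places of $\QQ$. In Section \ref{small} we exclude zeros of small degree, using the product formula and a second solution of the recurrence. This device is familiar from Pad\'e approximation, and an auxiliary polynomial from the theory of Legendre functions is also used in \cite{De}.

Since Schur, large irreducible factors have been found from Newton polygons at primes close to $n$. These split almost all the zeros of $\Phi$ into groups whose size is of order $n$. For $N\ge2$ they do not tell whether different groups belong to the same factor over $\QQ$, and this is the main difficulty of the matrix case. We solve it with the discriminant inequality of Section \ref{sdisc}. Applying the product formula to a discriminant is an idea from the theory of points of small height (see \cite{Bi}). We apply it to two determinants and compare them by Cauchy's identity. Theorem \ref{main} is proved in Section \ref{sproof}, and Section \ref{sex} contains the examples.

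Some restriction on $F$ is necessary: for $F=q_{n-1}(2)U-q_n(2)V$ we have $\Phi(2)=0$. The theorem is also false for the Chebyshev polynomials. We do not treat Jacobi polynomials with non-integer parameters, Wronskians with several independent large degrees, or the example with a Dirac mass in \cite{BDZ}. We have not computed $c$ or $n_0$.

\section{Preliminaries}\label{pre}

\subsection{The three families}
The formulas of this subsection are classical \cite{Sz}. We write $Y=(q_n,q_{n-1})$. The polynomials (H) and (L) are monic, have integer coefficients, and satisfy
\begin{equation}\label{rec}
q_{k+1}=(t-\beta_k)q_k-\gamma_kq_{k-1}.
\end{equation}
Here $\beta_k=0$, $\gamma_k=bk$ for (H), and $\beta_k=b(2k+1+\alpha)$, $\gamma_k=bk(bk+b\alpha)$ for (L). Let $\tilde q_k$ be the solution of (\ref{rec}), $k\ge1$, with $\tilde q_0=0$ and $\tilde q_1=1$, and put $\Gamma_n=\gamma_1\cdots\gamma_{n-1}$. For (P) put
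$$
\tilde q_k=\sum_{j=1}^k\frac{q_{j-1}q_{k-j}}{j},\qquad \Gamma_n=\frac1n .
$$
In all three cases
\begin{equation}\label{cas}
q_{n-1}\tilde q_n-q_n\tilde q_{n-1}=\Gamma_n\ne0 .
\end{equation}
In particular $q_n$ and $q_{n-1}$ have no common zero.

The vector $Y$ solves a system
\begin{equation}\label{sys}
\sigma q_n'=\ell_1(t,Y),\qquad \sigma q_{n-1}'=\ell_2(t,Y),
\end{equation}
where $\sigma$ and the linear forms $\ell_i(t,U,V)$ have integer coefficients:
$$
\begin{array}{c|c|c|c|c}
&\sigma&\ell_1&\ell_2&\omega\\ \hline
\text{(H)}&b&bnV&tV-U&e^{t^2/(2b)}\\
\text{(L)}&bt&bnU+\gamma_nV&(t-bn-b\alpha)V-U&t^{-\alpha-1}e^{t/b}\\
\text{(P)}&t^2-1&n(tU-V)&n(U-tV)&(t^2-1)^{-1}
\end{array}
$$
Taking the first component identifies the solutions of (\ref{sys}) with those of the second order equation of $q_n$. The Wronskian of two solutions of that equation is a constant multiple of $\omega$.

For a prime $p\nmid 2b$ we have the congruence
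\begin{equation}\label{cong}
q_{p+r}\equiv t^pq_r\pmod p,\qquad 0\le r<p .
\end{equation}
For (H) and (L), the explicit coefficients give $q_p\equiv t^p$, while (\ref{rec}) is periodic modulo $p$ with $\gamma_p\equiv0$. For (P), apply Lucas' theorem to $q_k=2^{-k}\sum_j\binom kj^2(t+1)^j(t-1)^{k-j}$.

\subsection{Heights and differents}
Let $p$ run over the primes and $\infty$, with $\CC_\infty=\CC$. Put $\epsilon_\infty=1$, and $\epsilon_p=0$ for a prime $p$. On $\CC_p$ we normalize the absolute value and the valuation by $|p|=1/p$ and $v(p)=1$. For a pair $y=(y_1,y_2)$ we write $|y|=\max|y_i|$ and $v(y)=\min v(y_i)$.

Let $K=\QQ(\xi)$ have degree $d$. If a quantity $g$ depends on $p$ and on an embedding $\iota:K\to\CC_p$, we put
$$
\MM(g)=\frac1d\sum_{p\le\infty}\sum_\iota g(p,\iota).
$$
We often write $\xi$ for $\iota\xi$. The heights of $\gamma\in K$ and $y\in K^2\setminus\{0\}$ are $h(\gamma)=\MM(\log^+|\gamma|)$ and $h(y)=\MM(\log|y|)$. We use the following standard facts \cite[Chapter 1]{BG}.
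\begin{itemize}
\item If $\gamma\ne0$, then $\MM(\log|\gamma|)=0$, and so $\MM(\log^+|1/\gamma|)=h(\gamma)$.
\item If $G\in\ZZ[t]$ is nonzero, then $h(G(\xi))\le\log\|G\|+h(\xi)\deg G$. If moreover $G(\xi)=0$, then $d\,h(\xi)\le\log\|G\|$.
\item The height of a zero of a nonzero binary form exceeds that of its coefficient vector by at most $\log2$.
\item A nonzero value of $v$ on $\iota K^*$ has absolute value at least $1/d$.
\end{itemize}

We measure how close the conjugates of $\xi$ are to each other by
$$
\sep(\xi)=\MM(\log\delta_\iota^{-1}),\qquad
\delta_\iota=\min\bigl\{1,\ \min_{\iota'\ne\iota}|\iota\xi-\iota'\xi|\bigr\}.
$$
We write $\disc\xi$ for the discriminant of the monic minimal polynomial of $\xi$. For a prime $p$, let $\Df_\iota$ be the different of $\QQ_p(\iota\xi)/\QQ_p$ and $e$ its ramification index. By \cite[Chapter III]{Se},
\begin{equation}\label{dif}
v(\disc K)=\sum_\iota v(\Df_\iota),\qquad 1-\frac1e\le v(\Df_\iota)<1+v(e).
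\end{equation}

Besides Mertens' estimate and the prime number theorem, we need Huxley's theorem \cite{Hu}: for fixed $\vartheta\in(7/12,1)$, the number of primes in $(n-n^\vartheta,n)$ is asymptotic to $n^\vartheta/\log n$.

\section{Forms in two consecutive polynomials}\label{forms}

In Sections \ref{forms}, \ref{small} and \ref{sproof}, $F$ and $\Phi$ are as in Theorem \ref{main}, $n$ is large, and
$$
L=\max\{\deg F,\ \log\|F\|,\ \log n\}\le n^c .
$$
The letter $C$ denotes absolute constants, and $X\lesssim X'$ means $X\le L^CX'$. Only finitely many such constants occur, and we take $c$ so small that $L^C\le n^{1/50}$ for all of them. The symbols $O$ and $o$ depend only on the family.

Put $\nabla=\sigma\partial_t+\ell_1\partial_U+\ell_2\partial_V$, and define $F_0=F$ and $F_{k+1}=\nabla F_k-k\sigma'F_k$. These are forms of degree $N$ in $U,V$ with coefficients in $\ZZ[t]$. By (\ref{sys}) and induction,
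\begin{equation}\label{Fk}
\sigma^k\Phi^{(k)}=F_k(t,Y),\qquad \deg_tF_k\le \deg_tF+k,\qquad \|F_k\|\le n^{4k}\|F\|
\end{equation}
for $k\le n^2$. Let $R\in\ZZ[t]$ be the resultant of the binary forms $F$ and $F_1$.

\begin{Lem}\label{res}
The polynomial $R$ is not zero.
\end{Lem}

\begin{proof}
Suppose $R=0$. Since $F$ is irreducible over $\QQ(t)$, we have $F_1=gF$ with $g\in\QQ(t)$. Choose $t_0$ which is neither a zero of $\sigma$ nor a pole of $g$. Take a nonzero local solution $(y,\tilde y)$ of (\ref{sys}) such that $f=F(t,y,\tilde y)$ vanishes at $t_0$. Then $\sigma f'=gf$, so $f=0$.

If $(y,\tilde y)$ were proportional to $Y$, the primitive form $q_{n-1}U-q_nV$ would divide $F$, which is impossible because $\deg F<n$. So we may assume $q_ny'-q_n'y=\omega$. As $f=0$, the function $\tilde y/y$ is algebraic, and hence so is $y'/y$. Therefore $\rho=y/\omega=(q_ny'/y-q_n')^{-1}$ is an algebraic solution of
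\begin{equation}\label{rho}
q_n\rho'+(q_n\omega'/\omega-q_n')\rho=1 .
\end{equation}
For (P) this makes $y$ algebraic, although it has a logarithmic singularity.

For (H) and (L), replace $\rho$ by the mean of its conjugates, which is a rational solution of (\ref{rho}). Then $\rho\omega-y$ is a constant multiple of $q_n$. So $\rho\omega$ solves the second order equation, and $\rho$ has poles only at zeros of $\sigma$.

For (H), $\rho$ is a nonzero polynomial, and the left side of (\ref{rho}) has degree $n+1+\deg\rho>0$. For (L), $\rho$ is a Laurent polynomial, whose highest exponent is $-n$ by (\ref{rho}). If $j\le-n$ is its lowest exponent, the coefficient of $t^{j-1}$ in (\ref{rho}) is a nonzero multiple of $q_n(0)(j-\alpha-1)\ne0$. Both cases are contradictory.
\end{proof}

By Sylvester's matrix, $RU^{2N-1}$ and $RV^{2N-1}$ are combinations of $F$ and $F_1$. Hence for each $q\in\{q_n,q_{n-1}\}$ there are $G,\tilde G\in\ZZ[t,U,V]$, homogeneous of degree $N-1$ in $U,V$, with
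\begin{equation}\label{bez}
R\,q^{2N-1}=G(t,Y)\,\Phi+\tilde G(t,Y)\,\sigma\Phi' .
\end{equation}
The degrees of $R,G,\tilde G$ are $O((\deg F)^2)$, and the logarithms of their norms are $\lesssim1$. Comparing degrees and orders of vanishing in (\ref{bez}), we get $\Phi\ne0$ and
\begin{equation}\label{deg}
\deg\Phi=Nn+O((\deg F)^2),\qquad \operatorname{ord}_\xi\Phi\le1+\operatorname{ord}_\xi R\quad(\xi\in\CC).
\end{equation}

If $\Phi(\xi)=0$, then $Y(\xi)$ is a zero of the binary form $F(\xi,U,V)$, which is nonzero because $F$ is irreducible. Therefore
\begin{equation}\label{hY}
h(Y(\xi))\lesssim1+h(\xi).
\end{equation}

\begin{Lem}\label{sep}
If $\xi\notin Z$, $\Phi(\xi)=0$ and $R(\xi)\ne0$, then $\sep(\xi)\lesssim1+h(\xi)$.
\end{Lem}

\begin{proof}
Fix $p$ and $\iota$, and put $\lambda=\log^+|\xi|+\epsilon_p$. By (\ref{Fk}) and (\ref{bez}), for $1\le k\le\deg\Phi\le n^2$,
$$
|\sigma(\xi)^k\Phi^{(k)}(\xi)|\le e^{kL^C\lambda}|Y(\xi)|^N,\qquad
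|\sigma(\xi)\Phi'(\xi)|\ge e^{-L^C\lambda}|R(\xi)|\,|Y(\xi)|^N .
$$
If $\xi+\eta$ is another zero of $\Phi$, then $\sum_{k\ge1}\Phi^{(k)}(\xi)\eta^{k-1}/k!=0$. Hence
$$
|\eta|^{-1}\le2^{\epsilon_p}\max_{k\ge2}\left|\frac{\Phi^{(k)}(\xi)}{k!\,\Phi'(\xi)}\right|^{1/(k-1)} .
$$
Put $\kappa_p=\log p/(p-1)$ for primes $p\le n^2$, and $\kappa_p=0$ otherwise. Since $v(k!)\le(k-1)/(p-1)$, we obtain
$$
\log\delta_\iota^{-1}\le L^C\lambda+\log^+|\sigma(\xi)|^{-1}+\log^+|R(\xi)|^{-1}+\kappa_p .
$$
Now apply $\MM$, and use $\sum_p\kappa_p=O(\log n)$.
\end{proof}

\section{Zeros of small degree}\label{small}

\begin{Lem}\label{hlow}
There is $c_1>0$, depending only on the family, such that for large $n$
$$
h(Y(\xi))\ge c_1n\,(1+h(\xi))
$$
for every algebraic number $\xi\notin Z$ of degree $d\le n^{5/8}$. By (\ref{hY}), no such number is a zero of $\Phi$.
\end{Lem}

\begin{proof}
We bound $|Y|$ from below at every place. All polynomials are evaluated at $\xi$.

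\medskip\noindent
\textsl{Step 1. Families (H) and (L), $p=\infty$.}
Put $\nu=1$ for (H), $\nu=2$ for (L), and $X=n^{\nu/2}$. Choose $c_0\ge1$, independent of $n$, with $|\beta_k|\le c_0X$ and $|\gamma_k|\le c_0^2X^2$ for $k\le n$.

If $|\xi|\ge4c_0X$, induction in (\ref{rec}) gives $|q_{k+1}|\ge|\xi||q_k|/2$. Otherwise $|\tilde q_k|\le(6c_0X)^k$, and we use (\ref{cas}) with $|\Gamma_n|\ge X^{2n}e^{-O(n)}$. In both cases
$$
\log|Y|\ge n\log\max\{|\xi|,X\}-O(n).
$$

\medskip\noindent
\textsl{Step 2. Families (H) and (L), $p$ prime.}
If $|\xi|>1$, then $|Y|=|\xi|^n$. So let $\rho=v(\xi)\ge0$. By (\ref{cas}) we have $v(Y)\le v(\Gamma_n)$, which is $O(n)$ if $p\mid2b$.

Assume $p\nmid2b$, and let $k$ be a positive multiple of $p$. By (\ref{cong}) and $\gamma_k\equiv0$, any solution $y$ of (\ref{rec}) satisfies
\begin{equation}\label{per}
y_{k+p}=(\xi^p+pa_1)y_k+pa_2y_{k-1},\qquad y_{k+p-1}=a_3y_k+pa_4y_{k-1},
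\end{equation}
with $v(a_i)\ge0$.

Suppose $\rho<1/(2p)$. Induction from $k=p$ gives $v(q_k)=k\rho$ and $v(q_{k-1})\ge(k-p)\rho$. For the multiple $k\in[n,n+p)$, the number $q_k$ is an integral combination of $q_n$ and $q_{n-1}$. Thus $v(Y)\le(n+p)\rho$. In particular $v(Y)=0$ if $\rho=0$.

Suppose $\rho\ge1/(2p)$ and $p\le n$. By (\ref{per}), the number $\min\{v(\tilde q_k),v(\tilde q_{k-1})+\frac12\}$ grows by at least $\frac12$ when $k$ is replaced by $k+p$. So $\tilde q_n$ and $\tilde q_{n-1}$ have valuation at least $\frac n{2p}-\frac32$, and (\ref{cas}) gives $v(Y)\le v(\Gamma_n)-\frac n{2p}+\frac32$.

Put $P=n^{13/20}$. For $p\le P$, both cases yield
$$
v(Y)\le\frac{\nu n}{p-1}-\frac n{2p}+O\Bigl(\frac{\log n}{\log p}\Bigr).
$$
By Mertens' estimate, the embeddings with $p\le P$ and $\rho\ge0$ contribute at least $-(\nu-\frac12)n\log P-O(n)$ to $h(Y)$.

For $p>P$, either $\rho=0$ and $v(Y)=0$, or $\rho\ge1/d$ and $v(Y)\le v(\Gamma_n)=O(n/P)$. Hence $v(Y)\le O(nd/P)\rho$. As $\xi\ne0$, these embeddings contribute at least $-o(n)h(\xi)$.

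Let $\hh$ be defined like $h(\xi)$, but with $\log\max\{|\xi|,X\}$ at $\infty$. Then $\hh\ge\max\{h(\xi),\frac\nu2\log n\}$. Since $\frac{13}{20}(\nu-\frac12)\le\frac{39}{40}\cdot\frac\nu2$, Steps 1 and 2 give $h(Y)\ge(\frac1{40}-o(1))n\hh$, as required.

\medskip\noindent
\textsl{Step 3. Family (P), $p=\infty$.}
Write $\xi=1+2u$ and $z=u(1+u)=(\xi^2-1)/4\ne0$. We claim that
$$
\log|Y|\ge\tfrac12(n-1)\log^+|3z|-O(\log n).
$$
The zeros of $q_k$ are real, so $|Y(\xi)|\ge|Y(\operatorname{Re}\xi)|$. On $[-1,1]$ we have $|\tilde q_k|\le1+\log n$ for $k\le n$, and on the rest of the real line $|q_n|\ge1$. With (\ref{cas}), this proves the claim for $|3z|\le1$.

If $|3z|>1$, take $2m\in\{n-1,n\}$. Each zero $x$ of $q_{2m}$ satisfies $|\xi^2-x^2|\ge4|z|-1\ge|z|$. Hence
$$
|q_{2m}|\ge4^{-m}\binom{4m}{2m}|z|^m\ge\frac{|4z|^m}{4m+1},
$$
and the claim follows.

\medskip\noindent
\textsl{Step 4. Family (P), $p$ prime.}
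Recall that $q_k(1+2u)\in\ZZ[u]$. If $|u|>1$, the expansion of the function of the second kind,
$$
Q_k:=q_k\log(1+1/u)-2\tilde q_k=\sum_{j\ge k}u^{-j-1}\int_{-1}^0q_k(1+2s)s^j\,ds,
$$
converges in $\CC_p$. The denominator of the integral divides $\operatorname{lcm}(1,\dots,j+k+1)$, and $p\le|u|^d$. So the $j$-th term has absolute value at most $|u|^{-j-1+d\log_2(j+k+1)}$. For $k=n-1,n$ this gives $|Q_k|\le|u|^{-n+d\log_2(2n)}$. Since $q_nQ_{n-1}-q_{n-1}Q_n=2/n$ and $|z|=|u|^2$,
$$
\log|Y|\ge\tfrac12\bigl(n-d\log_2(2n)\bigr)\log|z|+\log|2| .
$$

If $|u|\le1$, then (\ref{cas}) gives $|Y|\ge|\operatorname{lcm}(1,\dots,n)|$. We improve this for $n/2<p<n$. If $|\xi|=1$, then $Y\equiv\xi^p(q_{n-p},q_{n-p-1})$ by (\ref{cong}), and (\ref{cas}) with $n-p$ in place of $n$ gives $|Y|=1$. If $|\xi|<1$, then $v(Y)\le1\le d\,v(\xi)$. By the prime number theorem,
$$
\log\operatorname{lcm}(1,\dots,n)-\sum_{n/2<p<n}\log p=(\tfrac12+o(1))n .
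$$

Let now $\hh$ be defined like $h(z)$, but with $\log^+|3z|$ at $\infty$. The product formula gives $\hh\ge\log3$, and also $\hh\ge h(z)\ge2h(\xi)-\log5$. Steps 3 and 4 yield
$$
h(Y)\ge(\tfrac12-o(1))n\hh-(\tfrac12+o(1))n-d\,h(\xi).
$$
This proves the lemma, because $\log3>1$.
\end{proof}

\section{A discriminant inequality}\label{sdisc}

This section does not involve orthogonal polynomials. Let $\xi$ be well separated, and let it be the first coordinate of a point of small height on an irreducible curve with $N$ sheets. Then $\disc K$ cannot be much more divisible than $(\disc\xi)^{1/N}$.

\begin{Theo}\label{disc}
Let $f\in\QQ[t,s]$ be irreducible, with $\deg_sf=N\ge1$, and let $D\ge\deg f$ be an integer. Let $K=\QQ(\xi)$ have degree $d\ge2D^2$, and let $\theta\in K$ satisfy $f(\xi,\theta)=0$. Let $S$ be a finite set of primes $p>\sqrt d$ at which $\xi$ is integral. Then, with an absolute constant $C$,
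\begin{multline*}
\sum_{p\in S}\bigl(Nv_p(\disc K)-v_p(\disc\xi)\bigr)\log p\\
\le CD^3\Bigl(d\bigl(\sep(\xi)+h(\theta)+\log d\bigr)+\sum_{p\in S}\log p\Bigr).
\end{multline*}
\end{Theo}

\begin{proof}
Put $m=\lfloor d/N\rfloor-D\ge1$ and $r=d-Nm\le2D^2$.

\medskip\noindent
\textsl{Step 1. A nonzero determinant.}
The numbers $\xi^k\theta^l$, with $0\le k<m$ and $0\le l<N$, are linearly independent over $\QQ$. Indeed, let $g(\xi,\theta)=0$ be a nontrivial relation. Since $f$ is irreducible and $\deg_sg<N$, the resultant of $f$ and $g$ with respect to $s$ is nonzero. It vanishes at $\xi$ and has degree at most $N(m-1)+(N-1)D<d$, which is impossible.

For a set $I$ of $Nm$ embeddings $K\to\CC_p$, let $\Delta(I)$ be the determinant of the matrix $(\iota(\xi^k\theta^l))_{\iota\in I}$. Put $w_p=\max_I|\Delta(I)|$. Some $\Delta(I)$ is nonzero, and its conjugates have the form $\pm\Delta(I')$. The product formula gives
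\begin{equation}\label{pf}
\sum_{p\le\infty}\log w_p\ge0 .
\end{equation}

\medskip\noindent
\textsl{Step 2. A bound at every place.}
Let $\Vv(I)$ be the Vandermonde determinant of the numbers $\iota\xi$, $\iota\in I$. Put
$$
\Pi=(d!)^{\epsilon_p}\prod_\iota\delta_\iota^{-1},\qquad \Theta=(d!)^{\epsilon_p}\prod_\iota\max\{1,|\iota\theta|\},
$$
where $\iota$ runs over all $d$ embeddings. Expand $\Delta(I)$ by Laplace's rule along the $N$ blocks of columns with fixed $l$. For some partition of $I$ into sets $I_0,\dots,I_{N-1}$ of size $m$, we get
$$
|\Delta(I)|\le\Theta^N\prod_l|\Vv(I_l)| .
$$
For $l<l'$, let $T_{ll'}$ be the product of the differences $\iota\xi-\iota'\xi$ with $\iota\in I_l$ and $\iota'\in I_{l'}$. Cauchy's determinant identity gives
$$
|\Vv(I_l)\Vv(I_{l'})|=|T_{ll'}|\left|\det\Bigl(\frac1{\iota\xi-\iota'\xi}\Bigr)\right|\le|T_{ll'}|\,\Pi .
$$
Multiply over all pairs $l<l'$, and then by $\prod_l|\Vv(I_l)|$. This gives
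$$
\prod_l|\Vv(I_l)|^N\le\Pi^{N^2}|\Vv(I)| .
$$
Adding one embedding to $I$ multiplies $|\Vv(I)|$ by at least $\Pi^{-1}$, so $|\Vv(I)|\le\Pi^r|\disc\xi|^{1/2}$. Therefore
\begin{equation}\label{all}
N\log w_p\le\tfrac12\log|\disc\xi|+(N^2+r)\log\Pi+N^2\log\Theta .
\end{equation}

\medskip\noindent
\textsl{Step 3. A second bound for $p\in S$.}
By weak approximation there is $\gamma\in K$ with $|\iota\gamma|=\max\{1,|\iota\theta|\}^{1-N}$ for all $\iota:K\to\CC_p$. The numbers $\gamma\xi^k\theta^l$ are then integral at $p$. Let $\Omega$ be the matrix of the conjugates of an integral basis of $K$. By the Cauchy--Binet formula, $\Delta(I)\prod_{\iota\in I}\iota\gamma$ is a $p$-integral combination of minors of $\Omega$ of order $d-r$.

By Jacobi's identity, each such minor is $\pm\det\Omega$ times a minor of $\Omega^{-1}$ of order $r$. The entries of $\Omega^{-1}$ are conjugates of elements of the inverse different. By (\ref{dif}) and $d<p^2$, their absolute values are at most $p^2$. Hence
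\begin{equation}\label{spec}
N\log w_p\le\tfrac N2\log|\disc K|+2Nr\log p+N^2\log\Theta .
\end{equation}

Now insert (\ref{spec}) for $p\in S$, and (\ref{all}) for $p\notin S$, in (\ref{pf}). We have
$$
\sum_{p\notin S}\log|\disc\xi|=\sum_{p\in S}v_p(\disc\xi)\log p .
$$
The sums of $\log\Pi$ and $\log\Theta$ over all places are $d\sep(\xi)+\log d!$ and $d\,h(\theta)+\log d!$. This proves the inequality.
\end{proof}

\section{Proof of the main theorem}\label{sproof}

Let $S$ be the set of primes $p$ with $n-n^{3/5}<p<n$ at which the leading coefficients of $\Phi$ and $R$ are units. For $p\in S$, all zeros of $\Phi$ in $\CC_p$ are integral.

\begin{Lem}\label{primes}
The set $S$ has at least $n^{1/2}$ elements. For $p\in S$ the following hold.
\begin{enumerate}
\item $q_n$ and $q_{n-1}$ belong to the ideal $(p,t^p)$ of $\ZZ_p[t]$.
\item One of $q_n(0)$, $q_{n-1}(0)$ has valuation exactly $1$.
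\item $v(Y(\xi))\le2$ for every integral $\xi\in\CC_p$.
\end{enumerate}
\end{Lem}

\begin{proof}
The leading coefficient $k_n$ of $q_n$ is $1$ or $2^{-n}\binom{2n}n$, so it is a unit at all primes in our interval. By the explicit formulas, the coefficients of $t^{n-j}$ in $q_n/k_n$ and $q_{n-1}/k_n$ have height $O((j+1)\log n)$. By (\ref{deg}), only indices $j\lesssim1$ enter the leading coefficient of $\Phi/k_n^N$, which therefore has height $\lesssim1$. The same bound holds for the leading coefficient of $R$. So the number of excluded primes is $\lesssim1$, and Huxley's theorem gives $|S|\ge n^{1/2}$.

Part (1) follows from (\ref{cong}). For (2), take $2m\in\{n-1,n\}$. Then $\pm q_{2m}(0)$ is $b^m(2m-1)!!$ for (H) and $4^{-m}\binom{2m}m$ for (P), and both have valuation $1$.

For (L) we have $\pm q_n(0)=\prod_{k=1}^n(bk+b\alpha)$. The factors are nonzero and $O(n)$, and at least one is divisible by $p$. Such a factor has $k\ge p/b-|\alpha|>n-p$, so there is only one.

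Part (3) follows from (\ref{cas}). For (H) and (L) we have $v(\Gamma_n)\le2$, and for (P) the polynomials $p\tilde q_n$ and $p\tilde q_{n-1}$ are $p$-integral.
\end{proof}

Given $p\in S$, we call a zero $\xi\in\CC_p$ of $\Phi$ \emph{ramified} if $\frac1{2p}\le v(\xi)\le\frac2p$. The field $\QQ_p(\xi)$ then has ramification index $e\ge p/2$.

\begin{Lem}\label{newton}
For $p\in S$, the number of zeros of $\Phi$ that are not ramified, counted with multiplicity, is $\lesssim n^{3/5}$.
\end{Lem}

\begin{proof}
For $\rho\ge0$ consider the valuation $v_\rho(\sum a_kt^k)=\min_k(v(a_k)+k\rho)$. The leading coefficient of $\Phi$ is a unit, so
$$
\varphi(\rho):=v_\rho(\Phi)=\sum_{\Phi(\xi)=0}\min\{\rho,v(\xi)\}.
$$
Lemma \ref{primes}(1) gives $\varphi(1/p)\ge N$.

Let $\mu=\min\{v_\rho(q_n),v_\rho(q_{n-1})\}$, which is at most $1$ by Lemma \ref{primes}(2). Apply (\ref{bez}) with the $q$ that attains this minimum. Since $v_\rho(\sigma\Phi')\ge\varphi(\rho)-\rho$ and $v_\rho(R)\le\rho\deg R$, we get
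$$
\varphi(\rho)\le N\mu+\rho(1+\deg R)\le N+L^C\rho .
$$

Suppose that $n_1$ zeros have valuation less than $1/(2p)$, and $n_2$ have valuation greater than $2/p$. Then $N\le\varphi(1/p)\le(\deg\Phi-n_1/2)/p$, so $n_1\lesssim n^{3/5}$. Also $n_2/p\le\varphi(2/p)-\varphi(1/p)\le2L^C/p$, so $n_2\lesssim1$.
\end{proof}

The next lemma treats tame and wild ramification together.

\begin{Lem}\label{wild}
Let $\xi$ be a ramified zero and $\Df$ the different of $\QQ_p(\xi)/\QQ_p$. Then $v(\Df)\ge v(Y(\xi))-2/p$.
\end{Lem}

\begin{proof}
Put $\kappa=v(Y(\xi))$. If $\kappa\le1$, use (\ref{dif}). Assume $\kappa>1$. Let $\mathcal O$ be the ring of integers of the maximal unramified subfield of $\QQ_p(\xi)$. Let $\varpi$ be a uniformizer of $\QQ_p(\xi)$ and $E\in\mathcal O[T]$ its Eisenstein polynomial, so that $\Df=(E'(\varpi))$.

Take $q\in\{q_n,q_{n-1}\}$ with $v(q(0))=1$. We can write $\xi=\varpi X_1(\varpi)$ and $q(\xi)=p\varpi^jX_2(\varpi)$, where $X_1,X_2\in\mathcal O[T]$ and $j=e(\kappa-1)\ge1$. The polynomial
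$$
J(T)=q(TX_1(T))-pT^jX_2(T)
$$
vanishes at $\varpi$, and $v(J(0))=1$. So $J/E\in\mathcal O[T]$ has a unit constant term, and
$$
v(\Df)=v(J'(\varpi))\ge\min\{v(q'(\xi)),\ \kappa-1/e\}.
$$
Finally, (\ref{sys}) gives $v(q'(\xi))\ge\kappa-v(\sigma(\xi))\ge\kappa-2/p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A\in\QQ[t]$ be a monic irreducible factor of $\Phi$ with no zero in $Z$. By Lemma \ref{hlow}, its degree $d$ exceeds $n^{5/8}$. By Lemma \ref{newton}, $A$ then has a ramified zero for each $p\in S$, so $d\ge p/2\ge n/3$. In particular $A$ does not divide $R$, and by (\ref{deg}) it is a simple factor.

By (\ref{deg}), the zeros in $Z$ have total multiplicity $O((\deg F)^2)$. So such a factor $A$ exists, and it remains to prove that it is unique. Suppose that $B$ is another one; then also $\deg B\ge n/3$. Let $\xi$ be a zero of $A$, and $K=\QQ(\xi)$.

Fix $p\in S$ and $\iota:K\to\CC_p$. All zeros of $\Phi$ are integral and its leading coefficient is a unit. So (\ref{bez}) gives
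\begin{equation}\label{key}
v(A'(\xi))+v(B(\xi))\le v(\Phi'(\xi))\le Nv(Y(\xi))+v(R(\xi)).
\end{equation}
If $\xi$ is ramified, each ramified zero of $B$ contributes at least $1/(2p)$ to $v(B(\xi))$. Thus $v(B(\xi))\ge1/7$ by Lemma \ref{newton}. With Lemma \ref{wild}, we obtain
$$
v(A'(\xi))\le Nv(\Df_\iota)+v(R(\xi))-\tfrac18 .
$$
The number of remaining embeddings is $\lesssim n^{3/5}$. For them, (\ref{key}) and Lemma \ref{primes}(3) give $v(A'(\xi))\le2N+v(R(\xi))$. Summing over $\iota$,
$$
Nv(\disc K)-v(\disc\xi)\ge\frac d9-\sum_\iota v(R(\iota\xi)).
$$
Multiply by $\log p$ and sum over $S$:
\begin{equation}\label{low}
\sum_{p\in S}\bigl(Nv_p(\disc K)-v_p(\disc\xi)\bigr)\log p\ge\frac d9\sum_{p\in S}\log p-d\,h(R(\xi)).
\end{equation}

The polynomial $2^{Nn}\Phi$ has integer coefficients, and the logarithm of its norm is $\lesssim n$. Since $d\ge n/3$, we get $h(\xi)\lesssim1$. Hence $h(R(\xi))\lesssim1$, and Lemma \ref{sep} gives $\sep(\xi)\lesssim1$.

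If $N=1$, the left side of (\ref{low}) is at most $0$, because $\xi$ is integral at $S$. If $N\ge2$, then $f(t,s)=F(t,s,1)$ is irreducible of degree $N$ in $s$. Its leading coefficient in $s$ does not vanish at $\xi$, so $q_{n-1}(\xi)\ne0$. We apply Theorem \ref{disc} to $\theta=q_n(\xi)/q_{n-1}(\xi)$, which has height $\lesssim1$ by (\ref{hY}).

In both cases the left side of (\ref{low}) is $\lesssim d+\sum_{p\in S}\log p$. Since $d\ge n/3$, it follows that $\sum_{p\in S}\log p\lesssim1$. This contradicts $|S|\ge n^{1/2}$.
\end{proof}

\section{Examples}\label{sex}

\subsection{Darboux transforms of any size}
Consider $N\times N$ matrix polynomials of the form
\begin{equation}\label{EG}
\Pp_n(t)=E(n,t)q_n(t)+G(n,t)q_{n-1}(t),
\end{equation}
where $E$ and $G$ have entries in $\QQ(n,t)$. By (\ref{sys}), this form is preserved by every operator $y\mapsto yA_0+y'A_1$ with coefficients over $\QQ(t)$. By the recurrence, it is also preserved by shifts of $n$. So it survives any number of Darboux or quasi-Darboux transformations defined over $\QQ$.

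The Jacobi polynomials with nonnegative integer parameters have this form with respect to (P). So do, with respect to the appropriate family and after rescaling $t$, the first four examples of \cite{BDZ}, when their parameters are rational and the Gegenbauer parameter $r$ is an even integer.

\begin{Cor}\label{gen}
Let $\Pp_n$ be as in (\ref{EG}), with $\det(EU+GV)\ne0$. For large $n$, let $N_1,\dots,N_k$ be the degrees of the irreducible factors over $\QQ(t)$ of the binary form $\det(E(n,t)U+G(n,t)V)$. Then $\det\Pp_n$ is the product of a polynomial of bounded degree and $k$ polynomials which are irreducible over $\QQ$, of degrees $N_jn+O(1)$.
\end{Cor}

\begin{proof}
Write the form as a rational function of $t$ of bounded degree times irreducible polynomials $F^{(j)}\in\ZZ[t,U,V]$. These have bounded degree, and $\log\|F^{(j)}\|=O(\log n)$ by Gelfond's inequality \cite[Lemma 1.6.11]{BG}. Apply Theorem \ref{main} to each of them. What remains is a rational function of bounded degree. It is a polynomial, because $\det\Pp_n$ is one and the other factors are irreducible of large degree.
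\end{proof}

\subsection{Scalar exceptional Hermite polynomials}
Let $M=\{m_1<\dots<m_k\}$ be a set of nonnegative integers, and put
$$
\Omega_M=\Wr(\He_{m_1},\dots,\He_{m_k}),\qquad \mathcal A(y)=\Wr(\He_{m_1},\dots,\He_{m_k},y).
$$
The exceptional Hermite polynomials are $\mathcal A(\He_n)$, $n\notin M$ (see \cite{Du,GUGM}). We impose no admissibility condition on $M$.

\begin{Cor}\label{xh}
There is an absolute constant $C$ such that, for every $M$ and every $n\ge(m_k+2)^C$, the polynomial $\mathcal A(\He_n)$ is the product of a power of $t$, a divisor $g$ of $\Omega_M$, and a polynomial irreducible over $\QQ$. Every zero of $g$ is a multiple zero of $\Omega_M$.
\end{Cor}

\begin{proof}
For solutions of $y''-ty'+ny=0$ we have $\mathcal A(y)=Ay+By'$ with $A,B\in\ZZ[t]$. Their degrees, and the logarithms of their norms, are $O((m_k+2)^3\log n)$. Let $g=\gcd(A,B)$, and apply Theorem \ref{main} to $F=(AU+nBV)/g$.

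For independent solutions $y_1,y_2$, the standard Wronskian identities give
$$
\Wr(\mathcal A(y_1),\mathcal A(y_2))=\pm\,\Omega_M^2\Wr(y_1,y_2)\prod_i(n-m_i).
$$
So $g^2$ divides $\Omega_M^2$. By Crum's formula, the functions $e^{-t^2/4}\mathcal A(y_i)/\Omega_M$ are independent solutions of a Schr\"odinger equation with potential $t^2/4-2(\log\Omega_M)''$. At a simple zero of $\Omega_M$ its exponents are $-1$ and $2$. One of the two functions therefore has a pole there, and $g$ does not vanish.
\end{proof}

In particular, $g$ is a power of $t$ whenever the nonzero zeros of $\Omega_M$ are simple, as Veselov's conjecture predicts (see \cite{FHV}). For those $M$, this confirms the expectation of \cite{GG} when the first part of the partition is large compared with the others.

\subsection{Exceptional matrix Hermite polynomials}
For $a^2>2$, the first example of \cite{BDZ} is $\Pp_n=P_n'(P_1')^{-1}P_1-P_n$, $n\ne1$, where
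$$
P_n=H_n\begin{pmatrix}1&0\\0&1-a^2\end{pmatrix}+nH_{n-1}\begin{pmatrix}0&-a\\-a&a^2t\end{pmatrix}.
$$

\begin{Cor}\label{bdz}
Let $a^2>2$ be rational. Then $\det\Pp_n$ is irreducible over $\QQ$ for all large even $n$, and $t^{-2}\det\Pp_n$ is irreducible for all large odd $n$.
\end{Cor}

\begin{proof}
Put $U=tH_n'-H_n$ and $V=H_n''/2=tH_n'-nH_n$. A direct computation gives
$$
\Pp_n=\begin{pmatrix}U-\dfrac{a^2}{a^2-2}V&-atV\\[8pt]\dfrac{2at}{a^2-2}V&(1-a^2)U+a^2(t^2+\frac12)V\end{pmatrix}.
$$
The determinant is a quadratic form in $U,V$ over $\QQ[t]$, in which $U^2$ has the constant coefficient $1-a^2$. Its discriminant is
$$
\Bigl(a^2t^2+\frac{a^4}{2(a^2-2)}\Bigr)^2-2a^2(a^2-2)t^2 .
$$
As a polynomial in $t^2$, this has nonzero constant term and discriminant $16a^4(1-a^2)\ne0$. It has therefore four simple zeros, and the form is irreducible.

The change from $(H_n,H_{n-1})$ to $(U,V)$ is invertible over $\QQ[t,1/t]$. So Theorem \ref{main}, with $b=2$, shows that $\det\Pp_n$ is irreducible up to a power of $t$.

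For even $n$ we have $V(0)=nU(0)\ne0$, so $\det\Pp_n(0)\ne0$ for large $n$. For odd $n\ge3$ we have $U=O(t^3)$, while $V$ has a simple zero at $0$. So $\det\Pp_n$ has a double zero there.
\end{proof}

\subsection{The classical matrix weights used as starting points}
Let $P_n$ be the orthogonal polynomials for the positive weights of Hermite, Laguerre and Gegenbauer type in \cite[Sections 5.2--5.4]{BDZ}. Their determinants are, respectively,
\begin{align*}
&U^2+a^2tUV-a^2V^2, &&(U,V)=(H_n,\,nH_{n-1}),\\
&U^2+(a^2t+1-a^2\mu)UV-a^2\mu V^2, &&(U,V)=(\ell_n^{(\alpha+1)},\,n\ell_{n-1}^{(\alpha+1)}),\\
&(1-t^2)V^2-rtUV-a(r-a)U^2, &&(U,V)=(g_n,\,g_n').
\end{align*}
Here $\mu=n+\alpha+1$, $\ell_n^{(\alpha)}$ is the monic Laguerre polynomial, and $g_n$ is the Jacobi polynomial with both parameters $r/2$. The discriminants of these forms are
$$
a^2(a^2t^2+4),\qquad(a^2t+1-a^2\mu)^2+4a^2\mu,\qquad(r-2a)^2t^2+4a(r-a).
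$$

Assume that $a\ne0$ and $\alpha>-1$ are rational. In the third case assume also that $r$ is an even integer and $0<a<r$. Then $(g_n,g_n')$ is obtained from two consecutive Legendre polynomials by a matrix which is invertible over $\QQ[t,(1-t^2)^{-1}]$. Each form has a nonzero constant coefficient, and no discriminant is a square, except the third when $r=2a$.

The determinants do not vanish on $Z$. Indeed, their zeros lie in the interior of the support, and in the first and third cases exactly one of $U(0)$, $V(0)$ is zero. By Theorem \ref{main}, $\det P_n$ is irreducible for all large $n$, with the single exception $r=2a$, in which the weight reduces to scalar weights. Outside that case, the singular points created by a seed $P_n$ of large degree are simple zeros of $\det P_n$ and are all conjugate over $\QQ$. Two such seeds of different degrees have no zero in common.

\begin{thebibliography}{99}

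\bibitem{Bi} Yu. Bilu, {\em Limit distribution of small points on algebraic tori}, Duke Math. J. {\bf89} (1997), 465--476.

\bibitem{BG} E. Bombieri and W. Gubler, {\em Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{BDZ} I. Bono Parisi, A. J. Dur\'an, and I. Zurri\'an, {\em Using quasi-Darboux transformations to construct exceptional matrix polynomials}, arXiv:2510.13487 (2025).

\bibitem{CH} J. Cullinan and F. Hajir, {\em On the Galois groups of Legendre polynomials}, Indag. Math. {\bf25} (2014), 534--552.

\bibitem{De} Z. Deng, {\em A proof of the irreducibility conjecture for Legendre polynomials}, arXiv:2609.22336 (2026).

\bibitem{Du} A. J. Dur\'an, {\em Exceptional Charlier and Hermite orthogonal polynomials}, J. Approx. Theory {\bf182} (2014), 29--58.

\bibitem{DuGr} A. J. Dur\'an and F. A. Gr\"unbaum, {\em Orthogonal matrix polynomials satisfying second order differential equations}, Int. Math. Res. Not. {\bf2004:10} (2004), 461--484.

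\bibitem{FHV} G. Felder, A. D. Hemery, and A. P. Veselov, {\em Zeros of Wronskians of Hermite polynomials and Young diagrams}, Physica D {\bf241} (2012), 2131--2137.

\bibitem{FL} M. Filaseta and T.-Y. Lam, {\em On the irreducibility of the generalized Laguerre polynomials}, Acta Arith. {\bf105} (2002), 177--182.

\bibitem{GFGM} M. A. Garc\'ia-Ferrero, D. G\'omez-Ullate, and R. Milson, {\em A Bochner type characterization theorem for exceptional orthogonal polynomials}, J. Math. Anal. Appl. {\bf472} (2019), 584--626.

\bibitem{GUGM} D. G\'omez-Ullate, Y. Grandati, and R. Milson, {\em Rational extensions of the quantum harmonic oscillator and exceptional Hermite polynomials}, J. Phys. A {\bf47} (2014), 015203.

\bibitem{GKM} D. G\'omez-Ullate, N. Kamran, and R. Milson, {\em An extended class of orthogonal polynomials defined by a Sturm--Liouville problem}, J. Math. Anal. Appl. {\bf359} (2009), 352--367.

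\bibitem{GG} C. Grosu and C. Grosu, {\em The irreducibility of some Wronskian Hermite polynomials}, arXiv:2007.00065 (2020).

\bibitem{Hu} M. N. Huxley, {\em On the difference between consecutive primes}, Invent. Math. {\bf15} (1972), 164--170.

\bibitem{KMR} E. Koelink, L. Morey, and P. Rom\'an, {\em Matrix exceptional Laguerre polynomials}, Stud. Appl. Math. {\bf152} (2024), 778--809.

\bibitem{ND} K.-H. Nguyen-Dang, {\em Arithmetic of Jacobi polynomials}, arXiv:2611.35364 (2026).

\bibitem{Sc} A. Schinzel, {\em On the reducibility of polynomials and in particular of trinomials}, Acta Arith. {\bf11} (1965), 1--34.

\bibitem{Sch} I. Schur, {\em Affektlose Gleichungen in der Theorie der Laguerreschen und Hermiteschen Polynome}, J. Reine Angew. Math. {\bf165} (1931), 52--58.

\bibitem{Se} J.-P. Serre, {\em Local fields}, Springer, New York, 1979.

\bibitem{Sz} G. Szeg\H o, {\em Orthogonal polynomials}, 4th ed., Amer. Math. Soc., Providence, 1975.

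\bibitem{Wa} J. H. Wahab, {\em New cases of irreducibility for Legendre polynomials}, Duke Math. J. {\bf19} (1952), 165--176.

\end{thebibliography}
\end{document}
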